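\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{booktabs,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\d}{{\rm d}}
\numberwithin{equation}{section}

\title{On the Unique Identification of Signed Images\\ from Multiscale Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
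Marr's conjecture asserts that a rapidly decaying image is determined, up to a constant factor, by the zero crossings of its Laplacian-of-Gaussian transform along a sequence of scales tending to infinity. We prove the conjecture for signed images in every dimension $d\geq2$, with the exception of one explicit class. If a compactly supported image is not determined among compactly supported images, then its Laplace transform is a perfect power on every complex null line, away from the origin. A single simple zero on a single null line therefore guarantees uniqueness. For every image, exceptional or not, the edges determine all harmonic moments up to a common factor. The proof converts the inclusion of edges into the divisibility of two formal solutions of the heat equation. This yields an ordinary differential equation along each null line, whose indicial equations are settled by a congruence. We deduce uniqueness for signed sums of two or more radial profiles with no three centers collinear, for two well-separated objects, and for an open dense set of images with any prescribed number of vanishing moments. The conjecture is not decided here for the exceptional images.\\
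\textbf{Key words}: Marr's conjecture, zero crossings, heat equation, harmonic moments, uniqueness
\end{abstract}

\section{Introduction}\label{sec:intro}

Edge detection replaces an image by the curves along which its blurred versions vary most sharply. In the theory of Marr and Hildreth \cite{MarrHildreth:1980,Marr:1982}, the blurring is Gaussian and the edges are the zero crossings of the Laplacian. Let $d\geq2$, and let the image $f$ be a finite real Borel measure on $\R^d$, for example an integrable function. With the heat kernel $K(x,t)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, set
\begin{equation}\label{eq:v}
v_f(x,t)=\int_{\R^d}\Delta K(x-y,t)\,\d f(y),\quad x\in\R^d,\quad t>0.
\end{equation}
This is the solution of the heat equation with initial value $\Delta f$. We write $Z_t(f)$ for the zero set of $v_f(\cdot,t)$. The \emph{edge set} $E_t(f)\subset Z_t(f)$ consists of the points in every neighborhood of which $v_f(\cdot,t)$ takes both signs. Marr's conjecture, as formulated by Allen and Kon \cite{AllenKon}, predicts a positive answer to the following question: \emph{is an image of sufficiently rapid decay determined, up to a constant factor, by the sets $Z_{t_j}(f)$ for a sequence of scales $t_j\to\infty$?}

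We answer this question in every dimension $d\geq2$ for all images outside an explicit class. The class is described by the Laplace transform of $f$ on the complex null lines, that is, the lines through the origin in the cone $\{\xi\in\C^d:\xi_1^2+\cdots+\xi_d^2=0\}$. Theorem \ref{thm:main} shows that the edges always determine the transform on this cone up to a factor. It also shows that they determine the image itself, unless one prime divides the multiplicity of every nonzero zero on every null line. No assumption is made on the sign or the mean of the image, or on the number of its vanishing moments. Theorems \ref{thm:radial}, \ref{thm:separated} and \ref{thm:generic} verify the criterion for finite sums of radial profiles, for two well-separated objects, and for generic images. These results fall short of the full conjecture, since for an exceptional image we recover only the harmonic moments.

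The proof has a real geometric step and a complex algebraic step. In the first, the Appell transform moves $t=\infty$ to a finite point. An inclusion of edges then forces the Taylor series of one solution at that point to divide the Taylor series of the other. In the second step, we examine this divisibility near the null cone, on which the transform of $\Delta f$ vanishes. The leading order gives the harmonic moments. The first order at which the two images differ gives a linear differential equation of some order $k\geq2$ along each null line. This equation is singular at the zeros of the transform of $f$, and yet it has a nontrivial holomorphic solution. Its indicial equation at a zero of multiplicity $m$ thus has an integer root, and reduction modulo $k$ shows that $k$ divides $m^k$.

The recovery of a function from its zero crossings goes back to the theorem of Logan \cite{Logan:1977} on band-pass signals. Yuille and Poggio \cite{YuillePoggio:1985} proved generic uniqueness in Gaussian scale space for polynomial data. Curtis, Shitz and Oppenheim \cite{CurtisShitzOppenheim:1987} treated band-limited images under an irreducibility hypothesis. Hummel and Moniot \cite{HummelMoniot:1989} obtained uniqueness when the gradient along the zero crossings is also known. Meyer \cite{Meyer:1993} constructed periodic counterexamples, so some decay is needed.

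The closest earlier work is that of Allen and Kon \cite{AllenKon}. They proved the conjecture for $d=1$ and exponentially decaying signals, and disproved it for algebraic decay. For $d\geq2$, they reduced it to a genericity condition: the regular zeros of one fixed-order derivative of the wavelet should never lie in the zero set of another. We take from \cite{AllenKon} the idea of comparing moment expansions at large scales along the regular zeros of the leading term. Their condition, however, fails in the plane (Proposition \ref{prop:example}), so the moments cannot in general be recovered one order at a time. We instead retain the relations of all orders as a single divisibility statement, and use it at complex points away from the origin. The division argument is modeled on those of Logunov and Malinnikova \cite{LogunovMalinnikova:2015} for harmonic functions with common zeros and of Lundberg and Render \cite[Section 3]{LundbergRender} for polynomials decaying along a hypersurface. Both rest on an orthogonality argument of Brelot and Choquet \cite{BrelotChoquet:1955}.

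Section \ref{sec:main} states and discusses the results. Section \ref{sec:direct} collects the facts that we need about the direct problem. Section \ref{sec:division} proves the division theorem, and Section \ref{sec:universal} deduces Theorem \ref{thm:main} from it. Section \ref{sec:classes} treats the three classes of images.

\section{Main results and discussions}\label{sec:main}

For $0<\gamma\leq\infty$, let $\calM_\gamma$ be the space of real Borel measures $f$ on $\R^d$ such that
\begin{equation*}
\int_{\R^d}e^{\beta|y|}\,\d|f|(y)<\infty\quad\text{for every }0\leq\beta<\gamma.
\end{equation*}
The space $\calM_\infty$ contains all compactly supported images and all images of Gaussian decay. We extend the dot product bilinearly to $\C^d$, and set
\begin{equation*}
L_f(\xi)=\int_{\R^d}e^{\xi\cdot y}\,\d f(y),\qquad
\calN=\{e+ie':e,e'\in\R^d\text{ orthonormal}\}.
\end{equation*}
Every $\zeta\in\calN$ satisfies $\zeta\cdot\zeta=0$ and $|\zeta\cdot y|\leq|y|$ for $y\in\R^d$. Hence, for $f\in\calM_\gamma$, the function
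\begin{equation}\label{eq:F}
F_\zeta(z)=L_f(z\zeta)=\sum_{n\geq0}\frac{z^n}{n!}\int_{\R^d}(\zeta\cdot y)^n\,\d f(y)
\end{equation}
is holomorphic in the disc $|z|<\gamma$. A \emph{harmonic moment} of $f$ is an integral $\int u\,\d f$ with $u$ a harmonic polynomial.

\begin{definition}\label{def:exceptional}
An image $f\in\calM_\gamma$ is \emph{exceptional in $\calM_\gamma$} if there is a prime $p$ such that the following hold for every $\zeta\in\calN$ with $F_\zeta\not\equiv0$:
\begin{enumerate}
\item[(a)] $p$ divides the multiplicity of every zero of $F_\zeta$ in $0<|z|<\gamma$;
\item[(b)] if $d$ is even, then $p$ divides $\ord_0F_\zeta+\frac d2$, where $\ord_0$ is the order of vanishing at the origin.
\end{enumerate}
\end{definition}

Two images are compared under the following condition, which is weaker than equality of their zero sets and weaker than equality of their edge sets.

\begin{assumption}\label{ass:edges}
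The images $f\neq0$ and $g$ belong to $\calM_\gamma$, and there is a sequence $t_j\to\infty$ such that $E_{t_j}(f)\subset Z_{t_j}(g)$ for every $j$.
\end{assumption}

We say that $f$ is \emph{identified by its edges in $\calM_\gamma$} if every $g$ satisfying Assumption \ref{ass:edges} is a constant multiple of $f$.

\subsection{Universal guarantees}

The main theorem applies to every image. It is proved in Section \ref{sec:universal}.

\begin{theorem}\label{thm:main}
Let $d\geq2$, and let Assumption \ref{ass:edges} hold. Then there is a constant $c\in\R$ with the following properties.
\begin{enumerate}
\item[{\rm(i)}] $\int u\,\d g=c\int u\,\d f$ for every harmonic polynomial $u$.
\item[{\rm(ii)}] If $f$ is not exceptional in $\calM_\gamma$, then $g=cf$.
\end{enumerate}
\end{theorem}

For compactly supported images, part (i) says that $g$ and $cf$ have the same Newtonian potential (logarithmic if $d=2$) outside any ball containing both supports. The hypothesis in part (ii) concerns $f$ alone, so the competing image may be exceptional. The hypothesis can often be checked on a single line.

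\begin{corollary}\label{cor:simple}
An image $f\in\calM_\gamma$ is identified by its edges in $\calM_\gamma$ in each of the following cases.
\begin{enumerate}
\item[{\rm(i)}] For some $\zeta\in\calN$, the function $F_\zeta$ has a simple zero in $0<|z|<\gamma$.
\item[{\rm(ii)}] $d=2$, and the function $z\int e^{z(y_1+iy_2)}\,\d f(y)$ is not of the form $A(z)^p$, with $p$ prime and $A$ holomorphic in $|z|<\gamma$.
\end{enumerate}
\end{corollary}

The exceptional class is not empty. It contains the images whose harmonic moments all vanish and, when $d$ is odd, the radial images and the convolution squares. We make no claim of uniqueness for these images.

\subsection{Geometric and generic guarantees}

The next three results give classes of images that are not exceptional. Their proofs are in Section \ref{sec:classes}. The first concerns finitely many radial profiles, which may differ from one another and may have either sign.

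\begin{theorem}\label{thm:radial}
Let $d\geq2$ and $N\geq2$. Let $a_1,\ldots,a_N\in\R^d$ be distinct points, no three of them collinear, and let $\rho_1,\ldots,\rho_N\in\calM_\infty$ be rotation invariant, each with nonzero total mass. Then $f=\sum_{n=1}^N\rho_n(\cdot-a_n)$ is identified by its edges in $\calM_\infty$.
\end{theorem}

The proof only needs one edge of the convex hull of the centers to contain no third center. The second result replaces radial symmetry by separation.

\begin{theorem}\label{thm:separated}
Let $d\geq2$, and let $f=f_1+f_2$, where $f_1$ and $f_2$ are supported in closed balls of radius $\varrho>0$ with centers $a_1$ and $a_2$. Suppose that each of $f_1,f_2$ has a nonzero harmonic moment, and that $|a_1-a_2|>5\pi\varrho$. Then $f$ is identified by its edges in $\calM_\infty$.
\end{theorem}

The two objects need no regularity, and the required distance does not depend on the dimension or on their relative intensity. The third result shows that exceptional images are rare, even among images with many vanishing moments. For a nonempty bounded open set $U\subset\R^d$ and an integer $M\geq0$, let
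\begin{equation*}
X_M(U)=\Big\{f\in L^1(U;\R):\int_Uy^\alpha f(y)\,\d y=0\text{ whenever }|\alpha|<M\Big\},
\end{equation*}
with the $L^1$ norm.

\begin{theorem}\label{thm:generic}
Let $d\geq2$.
\begin{enumerate}
\item[{\rm(i)}] Let $f,h\in\calM_\infty$, and suppose that for some $\zeta\in\calN$ the functions $L_f(z\zeta)$ and $L_h(z\zeta)$ of $z$ are linearly independent over $\C$. Then $f+\lambda h$ is identified by its edges in $\calM_\infty$ for all but finitely many $\lambda\in\R$.
\item[{\rm(ii)}] Each space $X_M(U)$ has an open dense subset whose elements are identified by their edges in $\calM_\infty$.
\end{enumerate}
\end{theorem}

The guarantees are collected in Table \ref{tab:comparison}.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\caption{What the edges determine, up to a constant factor, for $d\geq2$.}
\label{tab:comparison}
\begin{tabular}{@{}l>{\raggedright\arraybackslash}p{0.42\linewidth}l@{}}
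\toprule
\textbf{Result} & \textbf{Hypothesis on the image} & \textbf{Determined}\\
\midrule
Theorem \ref{thm:main}(i) & Exponential decay only & Harmonic moments\\
Theorem \ref{thm:main}(ii) & Not exceptional in $\calM_\gamma$ & The image, in $\calM_\gamma$\\
Theorem \ref{thm:radial} & At least two radial profiles of nonzero mass, no three centers collinear & The image, in $\calM_\infty$\\
Theorem \ref{thm:separated} & Two separated objects, each with a nonzero harmonic moment & The image, in $\calM_\infty$\\
Theorem \ref{thm:generic} & Generic on a line, or in $X_M(U)$ & The image, in $\calM_\infty$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries on the direct problem}\label{sec:direct}

We write $\tau=\xi\cdot\xi$, and use the same symbol for a function and for its Taylor series at the origin. The transform $L_f$ is holomorphic in the tube $|\Re\xi|<\gamma$ and restricts to the Fourier transform of $f$ on $i\R^d$. Its Taylor series is therefore nonzero when $f\neq0$. The following representation is the classical Appell transform \cite{Widder:1975} of $v_f$.

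\begin{proposition}\label{prop:appell}
For $f\in\calM_\gamma$, the function
\begin{equation*}
\Phi_f(\xi,s)=\int_{\R^d}\Delta_y\big(e^{\xi\cdot y-s|y|^2}\big)\,\d f(y)
\end{equation*}
is smooth on $\{\xi\in\R^d:|\xi|<\gamma\}\times[0,\infty)$, and
\begin{equation}\label{eq:appell}
v_f(x,t)=K(x,t)\,\Phi_f\Big(\frac{x}{2t},\frac1{4t}\Big),\quad |x|<2\gamma t.
\end{equation}
Its Taylor series in $\R[[\xi,s]]$ is
\begin{equation}\label{eq:series}
\Phi_f=e^{-s\Delta}(\tau L_f)=\sum_{r\geq0}\frac{(-s)^r}{r!}\Delta_\xi^r(\tau L_f).
\end{equation}
\end{proposition}

\begin{proof}
For $|\xi|\leq\beta<\gamma$ and $s$ in a bounded subset of $[0,\infty)$, each derivative of the integrand is bounded by a polynomial in $|y|$ times $e^{\beta|y|}$. This gives the smoothness. Formula \eqref{eq:appell} follows from \eqref{eq:v} and the identity $K(x-y,t)=K(x,t)e^{x\cdot y/2t-|y|^2/4t}$. The operator $\partial_s+\Delta_\xi$ annihilates $e^{\xi\cdot y-s|y|^2}$ and commutes with $\Delta_y$, so $\partial_s\Phi_f=-\Delta_\xi\Phi_f$. Together with $\Phi_f(\xi,0)=\tau L_f(\xi)$, this gives \eqref{eq:series}.
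\end{proof}

We give the monomial $\xi^\alpha s^l$ the \emph{weight} $|\alpha|+2l$.

\begin{lemma}\label{lem:rescale}
Let $\Psi$ be smooth near the origin of $\R^d\times[0,\infty)$. Suppose that its Taylor series has no terms of weight less than $n$, and let $P$ be the sum of its terms of weight $n$. Then $\varepsilon^{-n}\Psi(\varepsilon\eta,\varepsilon^2)\to P(\eta,1)$ as $\varepsilon\downarrow0$, locally uniformly in $\eta\in\R^d$.
\end{lemma}

\begin{proof}
Apply Taylor's formula of order $n$. At $(\varepsilon\eta,\varepsilon^2)$, the remainder and the terms of weight greater than $n$ are $O(\varepsilon^{n+1})$, locally uniformly in $\eta$.
\end{proof}

We also need two standard facts about null vectors.

\begin{lemma}\label{lem:null}
\begin{enumerate}
\item[{\rm(i)}] If $B\in\R[[\xi]]$ is not divisible by $\tau$, then the series $B(z\zeta)\in\C[[z]]$ is nonzero for all $\zeta$ in an open dense subset of $\calN$.
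\item[{\rm(ii)}] For $h\in\calM_\gamma$, the following are equivalent: all harmonic moments of $h$ vanish; $L_h(z\zeta)\equiv0$ for every $\zeta\in\calN$; and $\tau$ divides $L_h$ in $\R[[\xi]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Some homogeneous component $q$ of $B$ is not divisible by $\tau$. Since $\tau$ is square-free over $\C$, the Nullstellensatz shows that $q$ does not vanish on the whole cone $\{\tau=0\}$. Every nonzero point of this cone is a positive multiple of an element of $\calN$, so $q\not\equiv0$ on $\calN$. If $d\geq3$, then $\calN$ is a connected real analytic manifold, and $q\neq0$ on an open dense subset. If $d=2$, then $\calN=\{e^{i\alpha}(1,\pm i):\alpha\in\R\}$, and $|q|$ is constant on $\calN$ because $q$ is real and homogeneous.

(ii) The polynomials $(\zeta\cdot y)^n$ are harmonic, so the first statement implies the second. The second implies the third by (i). Now let $L_h=\tau B$, and let $u$ be harmonic and homogeneous. The pairing $(u,q)\mapsto(u(\partial)q)(0)$ on polynomials is symmetric. Hence
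\begin{equation*}
\int_{\R^d}u\,\d h=\big(u(\partial)(\tau B)\big)(0)=\big(B(\partial)\Delta u\big)(0)=0.\qedhere
\end{equation*}
\end{proof}

\section{The geometric--algebraic reduction}\label{sec:division}

In this section, we pass from an inclusion of real zero sets to a divisibility of formal series. The first lemma does this for the leading terms. Its proof is the argument of Brelot and Choquet \cite{BrelotChoquet:1955} with a Gaussian weight. We use the following form of the real Nullstellensatz \cite[Theorem 4.5.1]{BochnakCosteRoy:1998}: if an irreducible real polynomial changes sign on $\R^d$, then it divides every real polynomial that vanishes on its real zero set.

\begin{lemma}\label{lem:hermite}
Let $q\neq0$ be a real homogeneous polynomial of degree $m\geq1$. Set $H(\xi,s)=e^{-s\Delta}q(\xi)$ and $H_1=H(\cdot,1)$. Let $P(\xi,s)$ be a real polynomial all of whose terms have weight $n$. Suppose that $P(\eta,1)=0$ for every $\eta\in\R^d$ with $H_1(\eta)=0$ and $\nabla H_1(\eta)\neq0$. Then $P=AH$, where $A$ is a polynomial all of whose terms have weight $n-m$. In particular, $P=0$ if $n<m$.
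\end{lemma}

\begin{proof}
Let $w(\eta)=e^{-|\eta|^2/4}$. For every polynomial $S$, we have
\begin{equation*}
e^{-\Delta}(\eta_lS)=(\eta_l-2\partial_l)e^{-\Delta}S
\quad\text{and}\quad
w\,(\eta_l-2\partial_l)S=-2\partial_l(wS).
\end{equation*}
It follows that
\begin{equation}\label{eq:rodrigues}
wH_1=q(-2\partial)w.
\end{equation}
Integration by parts then gives $\int SH_1w\,\d\eta=0$ whenever $\deg S<m$. If $H_1=TS$ with $T$ nonconstant and not changing sign, we would obtain $\int TS^2w\,\d\eta=0$, which is impossible. Thus $H_1$ is square-free, and each of its real irreducible factors changes sign.

Let $T$ be such a factor, and choose $l$ with $\partial_lT\neq0$. Since $H_1$ is square-free, $T$ does not divide $\partial_lH_1$. By hypothesis, $P(\cdot,1)\,\partial_lH_1$ vanishes at every real zero of $T$. The real Nullstellensatz shows that $T$ divides this product, and hence divides $P(\cdot,1)$. Therefore $P(\cdot,1)=A_1H_1$ for a polynomial $A_1$.

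We have $\deg H_1=m$ and $\deg P(\cdot,1)\leq n$, so $A_1=0$ or $\deg A_1\leq n-m$. The polynomials $H_1$ and $P(\cdot,1)$ have the parities of $m$ and $n$, so $A_1$ has the parity of $n-m$. Consequently $A(\xi,s)=s^{(n-m)/2}A_1(\xi/\sqrt s)$ is a polynomial with the required properties.
\end{proof}

\begin{theorem}\label{thm:division}
Let Assumption \ref{ass:edges} hold. Then there is a series $G\in\R[[\xi,s]]$ such that $\Phi_g=G\Phi_f$ in $\R[[\xi,s]]$.
\end{theorem}

\begin{proof}
Let $q$ be the nonzero homogeneous component of $\tau L_f$ of lowest degree $m\geq2$. By \eqref{eq:series}, the part of $\Phi_f$ of lowest weight is $H=e^{-s\Delta}q$. Put $\varepsilon_j=(4t_j)^{-1/2}$. By \eqref{eq:appell}, on any fixed ball and for large $j$, the function $\eta\mapsto v_f(\sqrt{t_j}\,\eta,t_j)$ has the same sign as $\varepsilon_j^{-m}\Phi_f(\varepsilon_j\eta,\varepsilon_j^2)$. By Lemma \ref{lem:rescale}, the latter converges locally uniformly to $H_1=H(\cdot,1)$.

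Let $H_1(\eta)=0$ and $\nabla H_1(\eta)\neq0$, and let $D$ be an open ball centered at $\eta$. Then $H_1$ takes both signs in $D$, and so does $v_f(\sqrt{t_j}\,\cdot,t_j)$ for large $j$. This function is real analytic, so its zero set has empty interior. The relative closures of its positivity and negativity sets thus cover $D$, and they meet because $D$ is connected. Since $D$ is arbitrary, there are points $\eta_j\to\eta$ with $\sqrt{t_j}\,\eta_j\in E_{t_j}(f)$ for large $j$. Assumption \ref{ass:edges} gives
\begin{equation}\label{eq:common}
\Phi_f(\varepsilon_j\eta_j,\varepsilon_j^2)=\Phi_g(\varepsilon_j\eta_j,\varepsilon_j^2)=0.
\end{equation}

We now construct polynomials $G_n$ such that $\Psi_n=\Phi_g-G_n\Phi_f$ has no terms of weight less than $n$, starting from $G_0=0$. Given $G_n$, let $P$ be the part of $\Psi_n$ of weight $n$. By \eqref{eq:common} and Lemma \ref{lem:rescale},
\begin{equation*}
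P(\eta,1)=\lim_{j\to\infty}\varepsilon_j^{-n}\Psi_n(\varepsilon_j\eta_j,\varepsilon_j^2)=0
\end{equation*}
for every $\eta$ as above. Lemma \ref{lem:hermite} gives $P=A_nH$, with $A_n$ of weight $n-m$. Then $G_{n+1}=G_n+A_n$ has the required property. The series $G=\sum_nA_n$ satisfies $\Phi_g=G\Phi_f$.
\end{proof}

\section{Universal guarantees}\label{sec:universal}

In this section, we prove Theorem \ref{thm:main} and Corollary \ref{cor:simple}. We write
\begin{equation*}
\nu=\frac d2-1,\qquad \theta=z\frac{\d}{\d z},\qquad [\mu]_r=\mu(\mu-1)\cdots(\mu-r+1),\qquad [\mu]_0=1,
\end{equation*}
and use the notation $[\,\cdot\,]_r$ for operators as well.

\subsection{Tools for the analysis along a null line}

For $\zeta\in\calN$ and a new variable $X$, consider the substitution
\begin{equation*}
(\pi_\zeta\Psi)(z,X,s)=\Psi(z\zeta-sX\bar\zeta,\,s).
\end{equation*}
The coefficient of $s^n$ in $\pi_\zeta\Psi$ is a polynomial in $X$ of degree at most $n$, with coefficients in $\C[[z]]$. Thus $\pi_\zeta$ is a ring homomorphism from $\C[[\xi,s]]$ to the ring of power series in $s$ over the integral domain $\C[[z]][X]$. Since $\zeta\cdot\bar\zeta=2$,
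\begin{equation}\label{eq:pitau}
\pi_\zeta\tau=-4szX.
\end{equation}

\begin{lemma}\label{lem:leading}
Let $k\geq1$, $B\in\C[[\xi]]$, $\zeta\in\calN$ and $b(z)=B(z\zeta)$. Then
\begin{equation*}
\pi_\zeta\big(e^{-s\Delta}(\tau^kB)\big)
=(-4s)^k\sum_{r=0}^k\binom kr(zX)^{k-r}\,[\theta+k+\nu]_r\,b+O(s^{k+1}).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mathcal E=\xi\cdot\nabla_\xi$. For $l\geq1$ and any series $S$, the product rule gives
\begin{equation*}
\Delta(\tau^lS)=\tau^{l-1}\big(4l(\mathcal E+l+\nu)S+\tau\Delta S\big).
\end{equation*}
The operator $\mathcal E$ preserves the ideal generated by $\tau$. By induction on $r\leq k$, we obtain
\begin{equation*}
\Delta^r(\tau^kB)=\tau^{k-r}B_r,\qquad
B_r\equiv4^r[k]_r\,[\mathcal E+k+\nu]_r\,B\pmod\tau.
\end{equation*}
Since $(\mathcal ES)(z\zeta)=\theta\big(S(z\zeta)\big)$, it follows that $\pi_\zeta B_r=4^r[k]_r[\theta+k+\nu]_r\,b+O(s)$. By \eqref{eq:pitau}, the term $\frac{(-s)^r}{r!}\Delta^r(\tau^kB)$ is therefore mapped to
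\begin{equation*}
(-4s)^k\binom kr(zX)^{k-r}[\theta+k+\nu]_r\,b+O(s^{k+1}).
\end{equation*}
The terms with $r>k$ are $O(s^{k+1})$, and summation over $r$ proves the lemma.
\end{proof}

The sum in the next lemma is, up to normalization, a value of a Charlier polynomial, or equivalently of a Laguerre polynomial. Reduction of such polynomials modulo a prime is a classical device, used by Schur in his irreducibility theorems.

\begin{lemma}\label{lem:congruence}
Let $k\geq1$, $m\geq1$ and $\mu\geq0$ be integers such that
\begin{equation}\label{eq:indicial}
\sum_{r=0}^k\binom kr(-m)^{k-r}[\mu]_r=0.
\end{equation}
Then every prime factor of $k$ divides $m$.
\end{lemma}

\begin{proof}
For $r\geq1$, the integer $\binom kr[\mu]_r=[k]_r\binom\mu r$ is divisible by $k$. Hence $k$ divides the remaining term $(-m)^k$.
\end{proof}

Equation \eqref{eq:indicial} is the indicial equation of the differential equation below at each of its singular points.

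\begin{lemma}\label{lem:ode}
Let $F$ and $b$ be holomorphic and not identically zero in $|z|<\gamma$. Let $k\geq2$, and suppose that
\begin{equation}\label{eq:ode}
\sum_{r=0}^k\binom kr(-a)^{k-r}\,[\theta+k+\nu]_r\,b=0,
\qquad a=\frac{\theta F}{F}+\frac d2.
\end{equation}
Let $p$ be a prime factor of $k$. Then $p$ divides the multiplicity of every zero of $F$ in $0<|z|<\gamma$. If $d$ is even, then $p$ also divides $\ord_0F+\frac d2$.
\end{lemma}

\begin{proof}
Let $z_0\neq0$ be a zero of $F$ of multiplicity $m$, and put $\omega=z-z_0$. Write $b=b_0\omega^\mu+O(\omega^{\mu+1})$, with $b_0\neq0$ and an integer $\mu\geq0$. Then
\begin{equation*}
a=\frac{mz_0}{\omega}+O(1),\qquad
[\theta+k+\nu]_r\,b=b_0z_0^r[\mu]_r\,\omega^{\mu-r}+O(\omega^{\mu-r+1}).
\end{equation*}
The coefficient of $\omega^{\mu-k}$ in \eqref{eq:ode} is $b_0z_0^k$ times the sum in \eqref{eq:indicial}. Lemma \ref{lem:congruence} gives $p\mid m$.

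Now let $d$ be even. At the origin, $a$ is holomorphic, and $m=a(0)=\ord_0F+\frac d2$ is a positive integer. Let $n=\ord_0b$, and put $\mu=n+k+\nu$, which is also a positive integer. The coefficient of $z^n$ in \eqref{eq:ode} is a nonzero multiple of the sum in \eqref{eq:indicial}. Again $p\mid m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:simple}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:division}, $\Phi_g=G\Phi_f$. Set $c=G(0,0)\in\R$ and $h=g-cf$, so that
\begin{equation}\label{eq:hdivision}
\Phi_h=(G-c)\Phi_f.
\end{equation}
There are three steps.

\noindent\textbf{Step 1. Identify the harmonic moments.}
Fix $\zeta\in\calN$. Put $F=F_\zeta$, $\widetilde F(z)=L_h(z\zeta)$ and $\Gamma(z)=G(z\zeta,0)-c$. By \eqref{eq:series} and Lemma \ref{lem:leading} with $k=1$,
\begin{equation}\label{eq:fleading}
\pi_\zeta\Phi_f=-4s\big(zXF+(\theta+\tfrac d2)F\big)+O(s^2),
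\end{equation}
and the same formula holds for $\Phi_h$, with $\widetilde F$ in place of $F$. Apply $\pi_\zeta$ to \eqref{eq:hdivision}, and compare the coefficients of $sX$ and of $s$. This gives
\begin{equation*}
\widetilde F=\Gamma F\quad\text{and}\quad\theta\widetilde F=\Gamma\,\theta F,
\end{equation*}
and hence $F\,\theta\Gamma=0$. So either $F=0$, or $\Gamma$ is constant and equal to $\Gamma(0)=0$. In both cases $\widetilde F=0$. Since $\zeta$ is arbitrary, Lemma \ref{lem:null}(ii) proves part (i) and shows that $\tau$ divides $L_h$.

\noindent\textbf{Step 2. Derive the differential equation.}
To prove part (ii), we suppose that $h\neq0$ and show that $f$ is exceptional. Since $L_h\neq0$, we can write
\begin{equation*}
\tau L_h=\tau^kB,\qquad B\in\R[[\xi]],\qquad \tau\nmid B.
\end{equation*}
By Step 1, $k\geq2$. Fix a prime factor $p$ of $k$, and note that it does not depend on $\zeta$. By Lemma \ref{lem:null}(i), the series $b(z)=B(z\zeta)$ is nonzero for all $\zeta$ in a dense set $\calN'\subset\calN$.

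The series $b$ converges in $|z|<\gamma$. Indeed, $L_h(z\zeta+w\bar\zeta)=(4zw)^{k-1}B(z\zeta+w\bar\zeta)$ as series in $z$ and $w$. The coefficient of $w^{k-1}$ gives
\begin{equation*}
(k-1)!\,(4z)^{k-1}b(z)=\int_{\R^d}(\bar\zeta\cdot y)^{k-1}e^{z\zeta\cdot y}\,\d h(y),
\end{equation*}
and the right-hand side is holomorphic in $|z|<\gamma$.

Let $\zeta\in\calN'$ with $F=F_\zeta\not\equiv0$. By Lemma \ref{lem:leading}, the lowest nonzero coefficient of $\pi_\zeta\Phi_h$, as a series in $s$, is $(-4)^k$ times
\begin{equation*}
Q(X)=\sum_{r=0}^k\binom kr(zX)^{k-r}[\theta+k+\nu]_r\,b.
\end{equation*}
Over an integral domain, the lowest nonzero coefficient of a product of series is the product of their lowest nonzero coefficients. By \eqref{eq:hdivision} and \eqref{eq:fleading}, the polynomial $zXF+(\theta+\frac d2)F$ therefore divides $Q$ in $\C[[z]][X]$. Thus $Q$ vanishes at $X=-a/z$, where $a=\theta F/F+\frac d2$. This is \eqref{eq:ode}, as an identity of Laurent series at the origin. All its terms are meromorphic in $|z|<\gamma$, so it holds in the whole disc. By Lemma \ref{lem:ode}, conditions (a) and (b) of Definition \ref{def:exceptional} hold for this $\zeta$.

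\noindent\textbf{Step 3. Pass to the remaining null lines.}
Let $\zeta\in\calN$ with $F_\zeta\not\equiv0$, and choose $\zeta_n\in\calN'$ with $\zeta_n\to\zeta$. Then $F_{\zeta_n}\to F_\zeta$ locally uniformly in $|z|<\gamma$. By Hurwitz's theorem, the multiplicity of a zero $z_0\neq0$ of $F_\zeta$ equals, for large $n$, the sum of the multiplicities of the zeros of $F_{\zeta_n}$ in a small disc about $z_0$. It is therefore divisible by $p$. If $d$ is even, the same argument applies to the zero of $z^{d/2}F_\zeta$ at the origin. Hence $f$ is exceptional in $\calM_\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
In both cases $f\neq0$. A simple zero violates condition (a) of Definition \ref{def:exceptional} for every prime. For part (ii), take $\zeta=(1,i)$. If $f$ were exceptional, then either $zF_\zeta\equiv0$, or every zero of $zF_\zeta$ would have multiplicity divisible by $p$. Since the disc is simply connected, $zF_\zeta$ would be a $p$th power. In both cases Theorem \ref{thm:main}(ii) applies.
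\end{proof}

The following example shows that divisibility alone cannot remove the exceptional class.

\begin{proposition}\label{prop:example}
Let $d=2$. Then
\begin{equation*}
e^{-s\Delta}(\tau\xi_1)=(\tau-8s)\,\xi_1
\quad\text{divides}\quad
e^{-s\Delta}(\tau^2\xi_1\xi_2)=(\tau-8s)(\tau-24s)\,\xi_1\xi_2.
\end{equation*}
In particular, every zero of $\partial_1\Delta K(\cdot,1)$ is a zero of $\partial_1\partial_2\Delta^2K(\cdot,1)$.
\end{proposition}

\begin{proof}
We have $\Delta(\tau\xi_1)=8\xi_1$, $\Delta(\tau^2\xi_1\xi_2)=32\tau\xi_1\xi_2$ and $\Delta(\tau\xi_1\xi_2)=12\xi_1\xi_2$. These give the two formulas. The last assertion follows from \eqref{eq:rodrigues}.
\end{proof}

\begin{remark}
The example corresponds to the solution $(k,m,\mu)=(2,2,4)$ of \eqref{eq:indicial}. It also shows that the planar Laplacian-of-Gaussian wavelet does not satisfy the genericity condition of \cite{AllenKon}. Such coincidences depend only on the lowest moments of $f$. By Theorem \ref{thm:main}, they can lead to nonuniqueness only if they recur, with the same $k$, at every zero of $F_\zeta$ on a generic null line.
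\end{remark}

\section{Geometric and generic guarantees}\label{sec:classes}

In this section, we prove Theorems \ref{thm:radial}, \ref{thm:separated} and \ref{thm:generic}. Here $\gamma=\infty$, so the functions $F_\zeta$ are entire.

\begin{proof}[Proof of Theorem \ref{thm:radial}]
Number the centers so that $[a_1,a_2]$ is an edge of their convex hull. It contains no other center. Put $\ell=|a_2-a_1|$ and $e=(a_2-a_1)/\ell$. There is a unit vector $e'\perp e$ with $e'\cdot(a_n-a_1)<0$ for all $n\geq3$. Let $\zeta=e+ie'$ and $\beta_n=\zeta\cdot(a_n-a_1)$. Then $\beta_1=0$, $\beta_2=\ell$, and $\Im\beta_n<0$ for $n\geq3$.

The function $y\mapsto e^{z\zeta\cdot y}$ is harmonic. By the mean value property, $L_{\rho_n}(z\zeta)$ equals the mass $q_n\neq0$ of $\rho_n$. Therefore
\begin{equation*}
S(z):=e^{-z\zeta\cdot a_1}F_\zeta(z)=\sum_{n=1}^Nq_ne^{\beta_nz}.
\end{equation*}
As the integer $j$ tends to $+\infty$, the functions $S(z-2\pi ij/\ell)$ converge locally uniformly to $q_1+q_2e^{\ell z}$, which has simple zeros. By Hurwitz's theorem, $F_\zeta$ has simple zeros of arbitrarily large modulus. Corollary \ref{cor:simple}(i) completes the proof.
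\end{proof}

The other two proofs use Nevanlinna theory, with the standard notation $T$, $N$ and $\overline N$ of \cite[Chapters 1 and 2]{Hayman:1964}. We need two consequences of the second main theorem for a nonconstant meromorphic function $R$ on $\C$. First, if $R$ has finite order, then
\begin{equation}\label{eq:smt}
T(r,R)\leq\overline N(r,R)+\overline N\Big(r,\frac1R\Big)+\overline N\Big(r,\frac1{R-1}\Big)+O(\log r),\quad r\to\infty.
\end{equation}
Second, for $R$ of any order, there are at most four values $\lambda$ such that $R-\lambda$ has no simple zero.

\begin{proof}[Proof of Theorem \ref{thm:separated}]
For $\zeta\in\calN$, put
\begin{equation*}
A_n(z)=e^{-z\zeta\cdot a_n}L_{f_n}(z\zeta)\quad(n=1,2),\qquad \ell=\zeta\cdot(a_2-a_1).
\end{equation*}
The inequality $|\ell|>5\pi\varrho$ defines a nonempty open subset of $\calN$. By Lemma \ref{lem:null}, we can choose $\zeta$ in this subset with $A_1\not\equiv0$ and $A_2\not\equiv0$. Then
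\begin{equation*}
F_\zeta=e^{z\zeta\cdot a_1}A_1\,(1-R),\qquad R=-e^{\ell z}\frac{A_2}{A_1}.
\end{equation*}
The support condition gives $|A_n(z)|\leq Ce^{\varrho|z|}$. By Jensen's formula, $N(r,1/A_n)\leq\varrho r+O(1)$ and
\begin{equation*}
T\Big(r,\frac{A_2}{A_1}\Big)\leq\frac1{2\pi}\int_0^{2\pi}\log\max_{n=1,2}|A_n(re^{i\alpha})|\,\d\alpha+O(1)\leq\varrho r+O(1).
\end{equation*}
Since $T(r,e^{\ell z})=|\ell|r/\pi$, the function $R$ has finite order and satisfies
\begin{equation}\label{eq:lower}
T(r,R)\geq\Big(\frac{|\ell|}\pi-\varrho\Big)r-O(1).
\end{equation}
In particular, $R$ is nonconstant.

Suppose that $F_\zeta$ has no simple zero in $\C\setminus\{0\}$. Then every simple zero of $R-1$ other than the origin is a zero of $A_1$. Every zero or pole of $R$ is a zero of $A_1A_2$. These three sets of points are disjoint, so \eqref{eq:smt} gives
\begin{equation*}
T(r,R)\leq N\Big(r,\frac1{A_1A_2}\Big)+\frac12N\Big(r,\frac1{R-1}\Big)+O(\log r)
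\leq2\varrho r+\frac12T(r,R)+O(\log r).
\end{equation*}
Thus $T(r,R)\leq4\varrho r+O(\log r)$. With \eqref{eq:lower}, this yields $|\ell|\leq5\pi\varrho$, a contradiction. Hence Corollary \ref{cor:simple}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
(i) Put $F(z)=L_f(z\zeta)$ and $S(z)=L_h(z\zeta)$. The meromorphic function $R=-F/S$ is nonconstant, and
\begin{equation}\label{eq:pencil}
L_{f+\lambda h}(z\zeta)=S(z)\big(\lambda-R(z)\big)\not\equiv0.
\end{equation}
Suppose that $f+\lambda h$ is exceptional, with a prime $p_\lambda$, for all $\lambda$ in an infinite set $\Lambda\subset\R$. After passing to an infinite subset, we may assume that $R(0)\notin\Lambda$ and that the primes $p_\lambda$ are either all equal or pairwise distinct.

Let $\lambda\in\Lambda$, and let $z_0$ be a zero of $R-\lambda$ of multiplicity $m$. Then $z_0\neq0$. Let $n\geq0$ be the order of $S$ at $z_0$. By \eqref{eq:pencil}, $p_\lambda$ divides $n+m$, and $p_{\lambda'}$ divides $n$ for every $\lambda'\in\Lambda\setminus\{\lambda\}$. If the primes are equal, then $p_\lambda\mid n$. If they are distinct, then $n=0$. In either case $p_\lambda\mid m$. So $R-\lambda$ has no simple zero for infinitely many $\lambda$, which is impossible. The assertion now follows from Theorem \ref{thm:main}(ii).

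(ii) Fix $\zeta=(1,i,0,\ldots,0)$. Let $O$ be the set of $f\in X_M(U)$ for which $F_\zeta$ has a simple zero in $\C\setminus\{0\}$. By Corollary \ref{cor:simple}(i), it suffices to show that $O$ is open and dense. Convergence in $L^1(U)$ implies locally uniform convergence of $F_\zeta$, so $O$ is open by Hurwitz's theorem.

Choose a real $\chi\in C_c^\infty(U)$ with integral one. For $n\geq M$, the function $h_n=\partial_1^n\chi$ belongs to $X_M(U)$, and $L_{h_n}(z\zeta)=(-z)^nL_\chi(z\zeta)$ has order exactly $n$ at the origin. Let $f\in X_M(U)$. After adding an arbitrarily small multiple of $h_M$, we may assume that $F_\zeta\not\equiv0$. Take $h=h_n$ with $n>\max(M,\ord_0F_\zeta)$, and define $S$ and $R$ as in part (i). Then $R$ is nonconstant and has a pole at the origin. The values that $R$ omits, its critical values, and its values at the zeros of $S$ form a countable set, by Picard's theorem. For every real $\lambda$ outside this set, \eqref{eq:pencil} shows that $f+\lambda h\in O$. Such $\lambda$ can be taken arbitrarily small, so $O$ is dense.
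\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have examined how much of a signed image in $\R^d$, $d\geq2$, is encoded in its Laplacian-of-Gaussian edges along a sequence of scales tending to infinity. The edges always determine the harmonic moments up to a common factor. They determine the whole image, within its decay class, unless its Laplace transform has the multiplicities of a perfect power on every null line. This establishes Marr's conjecture, among images decaying faster than every exponential, for signed sums of radial profiles with no three centers collinear, for two separated objects with nonzero harmonic moments, and for generic compactly supported images. The exceptional images are left undecided. Proposition \ref{prop:example} shows that treating them requires more than the formal expansion at infinite scale.

\end{document}
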